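\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Tamed and compatible cones of complex surfaces]
{An elementary comparison of tamed and compatible symplectic cones
on complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Zhang that a compact
complex surface with a tamed symplectic form is K\"ahler. It needs only
the Hahn--Banach theorem and basic properties of plurisubharmonic
functions. We also show by an explicit example that their formula
relating the two cones of a $C^\infty$ full almost K\"ahler manifold is
false in the stated generality.
\end{abstract}

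\maketitle

\section{Introduction}

Let $(M,J)$ be a closed almost complex manifold, oriented by $J$. A closed
real $2$-form $\omega$ is \emph{$J$-tamed} if $\omega(v,Jv)>0$ for all
$v\neq0$. It is \emph{$J$-compatible} if it is also $J$-invariant. For
integrable $J$ the compatible forms are the K\"ahler forms. Li and Zhang
\cite{LZ} compared the following cones.

\begin{definition}
$\mathcal K_J^t$ and $\mathcal K_J^c$ are the sets of classes in
$H^2(M;\mathbb R)$ represented by $J$-tamed and by $J$-compatible forms,
respectively.
\end{definition}

Donaldson \cite{D} asked whether, in dimension $4$, the second cone is
non-empty whenever the first one is. Our purpose is to give a simpler
proof of the answer for complex surfaces, which is Theorem 1.5 of
\cite{LZ} (Theorem 1.2 in the journal version).

\begin{theorem}\label{main}
If $J$ is a complex structure on a closed $4$-manifold $M$, then
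$\mathcal K_J^t\neq\emptyset$ if and only if $\mathcal K_J^c\neq\emptyset$.
\end{theorem}

The proof in \cite{LZ} quotes the Kodaira classification, the results of
\cite{HL} on elliptic surfaces, and the theorem that surfaces with even
$b_1$ are K\"ahler. The classification can be avoided by the work of
Buchdahl \cite{B} and Lamari \cite{L}. Their route to a K\"ahler form
passes through Demailly's regularization theorem \cite{De} and the
analyticity of the singular sets of a closed positive current, which goes
back to Siu \cite{Siu} and depends on $L^2$ estimates for $\bar\partial$.
The recent preprint \cite{O} answers Donaldson's question for every $J$,
using pseudodifferential operators, heat kernel estimates and tangent
measures.

None of these tools is used in our proof, nor is Hodge theory or the
existence of Gauduchon metrics. In section 2 we obtain a K\"ahler current
directly from the tamed form, and discard the part of it carried by the
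poles of its own potential. In section 3 we smooth what remains. The main
point is that the set where the remaining current has large Lelong number
need not be shown to be analytic. It carries no mass, so it is covered by
$o(r^{-2})$ balls of radius $r$. A sum of logarithms, one for each ball,
is then strictly plurisubharmonic near the set. A single maximum of local
potentials now gives a K\"ahler form.

The individual devices have precedents. The use of Hahn--Banach comes from
Sullivan \cite{S} and Harvey--Lawson \cite{HL}, and for K\"ahler currents
from \cite{B,L}. Proposition \ref{polar} is a known variant of the
Skoda--El Mir theorem, proved by the cut-off method of Sibony \cite{Si};
see also \cite[Section 1]{BEGZ}. Lemma \ref{small} is close to Boas's
construction of functions with large complex Hessian near sets of zero
two-dimensional measure \cite{Bo}. Gluing by maxima is due to Richberg
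\cite{R}, and our comparison of charts adapts that of B\l ocki and
Ko\l odziej \cite{BK} for vanishing Lelong numbers. Inserting a smooth
potential near the singular set appears, for analytic sets, in \cite{DP}.
What we contribute is the combination, and all these steps are proved
below.

The introduction of \cite{LZ} states one other theorem (Theorem 1.3, or
1.1 in the journal version). Let $H_J^{1,1}(M)_{\mathbb R}$ and
$H_J^{(2,0),(0,2)}(M)_{\mathbb R}$ consist of the classes of closed
invariant and closed anti-invariant $2$-forms. One calls $J$
\emph{$C^\infty$ full} if they span $H^2(M;\mathbb R)$. The assertion is
that
\begin{equation}\label{cone}
\mathcal K_J^t=\mathcal K_J^c+H_J^{(2,0),(0,2)}(M)_{\mathbb R}
\end{equation}
for every $C^\infty$ full $J$ with $\mathcal K_J^c\ne\emptyset$. This
statement is false, so it has no proof at full strength. In section 4 we
show

\begin{prop}\label{false}
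In every even dimension $\geq4$ there is a closed manifold with a
$C^\infty$ full almost complex structure for which
$\mathcal K_J^c\neq\emptyset$ and \eqref{cone} fails.
\end{prop}

We claim no priority for this failure. The summary of the October revision
of \cite{O} reports a four-torus example of strict inclusion; we have not
seen that example, and ours may resemble it. Formula \eqref{cone} remains
true for K\"ahler manifolds, as we recall at the end.

\tableofcontents

\section{Closed positive currents on tamed complex surfaces}

In this section and the next, $(M,J)$ is a compact complex surface. We
first construct the current that will later be smoothed.

\subsection{Forms, currents and potentials}

Write a real $2$-form as $\eta=\eta^++\eta^-$, where $\eta^+$ has type
$(1,1)$ and $\eta^-=\eta^{2,0}+\overline{\eta^{2,0}}$. By type,
$\eta^+\wedge\zeta^-=0$ for all $\eta,\zeta$. Also
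$\int_M\eta^-\wedge\zeta^-$ is a positive definite inner product on
anti-invariant forms, whose norm we denote by $\|\cdot\|$.

Put $dd^c=\sqrt{-1}\,\partial\bar\partial$. A \emph{K\"ahler current} is a
closed $(1,1)$-current $T$ with $T\geq F$ for some smooth positive
definite $(1,1)$-form $F$.

We use the following textbook facts about a closed positive
$(1,1)$-current $T$; see \cite[Chapters I and III]{Book}.

\begin{itemize}
\item[(F1)] The coefficients of $T$ are measures. On a coordinate ball,
$T=dd^cu$ with $u$ plurisubharmonic (psh) and locally integrable, and $u$
is unique up to a smooth pluriharmonic function. Convolution gives, on
smaller balls, smooth psh functions decreasing to $u$.

\item[(F2)] In a chart $z$, the function
$$u^\delta(x)=\sup\{u(y): |z(y)-z(x)|\leq\delta\}$$
is continuous in $x$ and convex in $\log\delta$. The \emph{Lelong number}
$$\nu(x)=\lim_{\delta\to0}\frac{u^\delta(x)}{\log\delta}\in[0,\infty)$$
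is upper semicontinuous and is independent of $u$ and $z$.

\item[(F3)] For a universal constant $c_0>0$ and every ball relatively
compact in the chart,
$$\int_{|z-z(x)|<r}T\wedge dd^c|z|^2\geq c_0\,\nu(x)\,r^2 .$$
\end{itemize}

By (F1) the sets $\{u=-\infty\}$ fit together to form a Borel set
$Z(T)\subset M$ of Lebesgue measure zero, the \emph{polar set} of $T$. It
contains $\{\nu>0\}$, because $u\le u^\delta$.

\subsection{From a tamed form to a K\"ahler current}

\begin{prop}\label{current}
Let $\omega$ be a $J$-tamed form and let $F=\omega^+$. Then there is a
closed $(1,1)$-current $T\geq F$.
\end{prop}

\begin{proof}
Tameness says that $F$ is positive definite. Scale $\omega$ so that
$\int\omega^2=1$. Then $\|\omega^-\|^2=1-\int F^2<1$.

Consider the forms $\Omega=t\omega+d\gamma$, where $t\in\mathbb R$ and
$\gamma$ is a smooth real $1$-form. If $\Omega^+\geq0$, then
$t^2=\int\Omega^2\geq\|\Omega^-\|^2$, and so
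$$0\leq\int F\wedge\Omega^+=t-\int\omega^-\wedge\Omega^-
\leq t+\|\omega^-\|\,|t|.$$
This forces $t\geq0$ and $\int F\wedge\Omega^+\leq2t$. Applied to
$\pm\Omega$, it also shows that $\Omega^+=0$ implies $t=0$. Hence
$$L(\Omega^+)=2t-\int F\wedge\Omega^+$$
is a well-defined linear functional on the space $W$ of all the forms
$\Omega^+$, and it is non-negative on the semipositive ones.

Since $F\in W$, the functional $L$ is dominated on $W$ by
$$p(\eta)=L(F)\inf\{\lambda\in\mathbb R:\eta\leq\lambda F\},$$
which is sublinear on the space of smooth real $(1,1)$-forms. By
Hahn--Banach, $L$ has a linear extension $S\leq p$ to that space. This
bound makes $S$ continuous for the $C^0$ norm, and gives
$S(\eta)\geq-p(-\eta)\geq0$ for $\eta\geq0$. So $S$ is a positive current.
The current $T=S+F$ vanishes on every $(d\gamma)^+$ by the definition of
$L$, which means that it is closed.
\end{proof}

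\subsection{Discarding the polar part}

\begin{prop}\label{polar}
Let $T\geq F$ be a K\"ahler current and let
$R=\mathbf 1_{M\setminus Z(T)}\,T$. Then $R$ is closed, $R\geq F$, and
$R$ has no mass on $Z(R)$.
\end{prop}

\begin{proof}
Closedness is local. Write $T=dd^cu$, with smooth psh functions $u_k<0$
decreasing to $u$. For $s>0$ the function $v=e^{su_k}$ is psh and
$0<v<1$. Hence $dd^c(v^2)\geq2\sqrt{-1}\,\partial v\wedge\bar\partial v$.
For a fixed cut-off function $\chi\geq0$, integration by parts gives
$$2\int\chi\,\sqrt{-1}\,\partial v\wedge\bar\partial v\wedge T
\leq\int v^2\,dd^c\chi\wedge T\leq C,$$
with $C$ independent of $k$ and $s$.

Let $\theta(v)=3v^2-2v^3$, and let $\beta$ be a smooth $(0,1)$-form
supported where $\chi=1$. By $dT=0$ and the Cauchy--Schwarz inequality for
the positive current $T$,
$$\Big|\int\theta(v)\,d\beta\wedge T\Big|^2
=\Big|\int\theta'(v)\,\partial v\wedge\beta\wedge T\Big|^2
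\leq C\int\theta'(v)^2\,\sqrt{-1}\,\bar\beta\wedge\beta\wedge T.$$
Let $k\to\infty$ and then $s\to0$. At every point, $v$ and $\theta(v)$
tend to $\mathbf 1_{M\setminus Z(T)}$, while $\theta'(v)=6v(1-v)$ tends to
$0$. Dominated convergence gives $\int d\beta\wedge R=0$. Since $R$ is
real, it is closed.

As $Z(T)$ is Lebesgue null, $R\geq F$. Finally, $T-R$ is closed and
positive, so a local potential of $T$ is a potential of $R$ plus a psh
function. Thus $Z(R)\subset Z(T)$, and $R$ has no mass on $Z(T)$ by
definition.
\end{proof}

\section{K\"ahler currents versus K\"ahler forms}

In this section we show that the class of $R$ contains a K\"ahler form.
Fix holomorphic charts $z_j:V_j\to\{|z|<4\}$, $1\leq j\leq m$, each the
restriction of a chart onto a larger ball, such that the sets
$\{|z_j|<1\}$ cover $M$. Put $B_j=\{|z_j|<2\}$.

\subsection{Points of large Lelong number}

For a closed positive $(1,1)$-current $R$ and $c>0$, let $E_c(R)$ be the
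compact set where the Lelong number of $R$ is at least $c$.

\begin{lemma}\label{small}
If $R$ has no mass on $Z(R)$, then for each $c>0$ there is
$\psi\in C^\infty(M)$ with $dd^c\psi>0$ at every point of $E_c(R)$.
\end{lemma}

\begin{proof}
Let $E=E_c(R)$. Fix a Hermitian metric with fundamental form $F$ and balls
$B(x,r)$, and let $\mu=R\wedge F$. Since $E\subset Z(R)$, we have
$\mu(E)=0$. Below, $r$ is small, and $c_1$ and $C$ denote positive
constants independent of $r$ and $x$.

Choose a maximal set $x_1,\dots,x_N\in E$ of points at mutual distance at
least $r$. The balls $B(x_k,r)$ cover $E$. The balls $B(x_k,r/2)$ are
disjoint, so (F3) gives
\begin{equation}\label{count}
Nr^2\leq C\mu\{y:\operatorname{dist}(y,E)<r\}\longrightarrow0
\qquad(r\to0).
\end{equation}

Fix $\chi_j\in C_c^\infty(V_j)$ equal to $1$ on $B_j$. For $x\in M$ choose
$j$ with $|z_j(x)|<1$, and put
$$h_x=r^2\chi_j\log\big(|z_j-z_j(x)|^2+r^2\big)\in C^\infty(M).$$
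Outside $B_j$ the function $r^{-2}h_x$ is uniformly bounded in $C^2$. On
$B_j$,
$$dd^ch_x\geq\frac{r^4}{(|z_j-z_j(x)|^2+r^2)^2}\,dd^c|z_j|^2 .$$
Therefore $dd^ch_x\geq(c_1\mathbf 1_{B(x,r)}-Cr^2)F$ on $M$. The sum
$\psi=\sum_kh_{x_k}$ satisfies $dd^c\psi\geq(c_1-CNr^2)F$ on $E$. By
\eqref{count} this is positive for small $r$.
\end{proof}

\subsection{Gluing local potentials}

\begin{prop}\label{glue}
If a K\"ahler current $R\geq F$ has no mass on $Z(R)$, then it is
cohomologous to a K\"ahler form.
\end{prop}

\begin{proof}
Choose $\varepsilon>0$ with $2\varepsilon\,dd^c|z_j|^2\leq F$ on each
$V_j$. Coordinate changes are Lipschitz, so there is $\kappa>0$ such that,
for all small $\delta$ and all $x\in\overline B_j\cap\overline B_k$, the
closed $z_j$-ball of radius $\delta$ about $x$ lies in the $z_k$-ball of
radius $e^\kappa\delta$ about $x$. Set $c=\varepsilon/\kappa$.

\smallskip
\emph{Step 1: the local functions.}
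Write $R=dd^cu_j$ on $V_j$. Take a partition of unity $\{\rho_k\}$
subordinate to $\{V_k\}$ and put $g_j=A+\sum_k\rho_k(u_j-u_k)$, where $A$
is a constant. Then $g_j$ is smooth on $V_j$, and $g_j-g_k$ is the
pluriharmonic function $u_j-u_k$. So $\alpha=dd^cg_j$ is a global smooth
closed $(1,1)$-form. It is cohomologous to $R$, since the functions
$u_j-g_j$ agree on overlaps.

For $\ell\geq0$ define, on $\{|z_j|<3\}$ and using the chart $z_j$,
$$v_{j,\ell}=u_j^{\delta}-g_j,\qquad\delta=e^{-\ell}.$$
Take $A$ so large that $v_{j,0}\leq0$ on $\overline B_j$ for every $j$.
These continuous functions have three properties.
\begin{itemize}
\item[(a)] $\alpha+dd^cv_{j,\ell}\geq2\varepsilon\,dd^c|z_j|^2$.
\item[(b)] On $\overline B_j$, the quotient $v_{j,\ell}/\ell$ increases to
$-\nu$ as $\ell\to\infty$, where $\nu$ is the Lelong number of $R$.
\item[(c)] Uniformly on $\overline B_j\cap\overline B_k$, as
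$\ell\to\infty$,
$$v_{j,\ell}\leq v_{k,\ell-\kappa}+o(1)
\leq(1-\kappa/\ell)\,v_{k,\ell}+o(1).$$
\end{itemize}
For (a), note that $u_j^\delta-2\varepsilon|z_j|^2$ is continuous and is
the supremum of the psh functions $u_j(z_j+w)-2\varepsilon|z_j|^2$,
$|w|\le\delta$. Hence it is psh. Property (b) follows from (F2), since
$v_{j,\ell}$ is convex in $\ell$ and $v_{j,0}\leq0$. The first inequality
in (c) follows from the inclusion of balls and $u_j=u_k+(g_j-g_k)$,
because $g_j-g_k$ varies by $O(\delta)$ on a ball of radius $\delta$. The
second is the monotonicity in (b).

By Lemma \ref{small}, after multiplying $\psi$ by a large constant, we
have $\psi\in C^\infty(M)$ with $\alpha+dd^c\psi>0$ on an open set
$B_0\supset E_c(R)$. Define
$$f_0=\psi-c\ell,\qquad
f_j=v_{j,\ell}-\varepsilon|z_j|^2\quad(1\leq j\leq m),$$
$$\Phi(x)=\max\{f_j(x): 0\leq j\leq m,\ x\in B_j\}.$$

\smallskip
\emph{Step 2: if $\ell$ is large, then $f_j<\Phi$ on $\partial B_j$ for
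$0\le j\le m$.}
For $k\geq1$ we have $\nu<c$ on the compact set
$\overline B_k\setminus B_0$. By (b), its relatively open subsets
$\{v_{k,\ell}/\ell>-c\}$ increase with $\ell$ and cover it, so one of them
is the whole set. Using (b) again, there is $c'<c$ such that
$v_{k,\ell}\geq-c'\ell$ on $\overline B_k\setminus B_0$ for all $k\ge1$
and all large $\ell$. Hence $\Phi>f_0$ on $M\setminus B_0$ for large
$\ell$. This settles the case $j=0$, and also shows that
\begin{equation}\label{lower}
\Phi\geq f_0\geq-2c\ell\quad\hbox{on all of $M$}
\end{equation}
for large $\ell$.

Now let $x\in\partial B_j$ with $j\geq1$, so that $|z_j(x)|^2=4$. Choose
$k$ with $|z_k(x)|<1$. Then $v_{k,\ell}(x)\leq\Phi(x)+\varepsilon$. By (c)
and \eqref{lower},
\begin{align*}
f_j(x)&\leq(1-\kappa/\ell)\big(\Phi(x)+\varepsilon\big)-4\varepsilon+o(1)\\
&\leq\Phi(x)+2c\kappa-3\varepsilon+o(1)=\Phi(x)-\varepsilon+o(1),
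\end{align*}
uniformly in $x$. This proves the claim. Fix such an $\ell$.

\smallskip
\emph{Step 3: rounding off the maximum.}
The function $\Phi$ is lower semicontinuous, so there is $\eta>0$ with
$f_j<\Phi-4\eta$ on each compact set $\partial B_j$. For $j\geq1$, replace
$u_j^\delta$ by a convolution in the chart $z_j$. This gives a smooth
$\tilde f_j$ with $|\tilde f_j-f_j|<\eta$ on $\overline B_j$, and
$\alpha+dd^c\tilde f_j\geq\varepsilon\,dd^c|z_j|^2$ there by (a). Put
$\tilde f_0=f_0$. Let $\tau$ be a smooth probability density on
$\mathbb R^{m+1}$ supported in $(-\eta,\eta)^{m+1}$, and set
$$\tilde\Phi(x)=\int\max\{\tilde f_j(x)+t_j: x\in B_j\}\,\tau(t)\,dt .$$

Fix $x_0\in M$. If $x_0\in\partial B_j$, there is $k$ with $x_0\in B_k$
and $\tilde f_k>\tilde f_j+2\eta$ near $x_0$. So the index $j$ never
realizes the maximum near $x_0$. It follows that, near $x_0$,
$$\tilde\Phi=G\big((\tilde f_j)_{j\in I}\big),\qquad
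I=\{j:x_0\in B_j\},$$
where $G$ is a convolution of the maximum function. Such a $G$ is smooth
and convex, with $\partial_jG\geq0$ and $\sum_j\partial_jG=1$. Therefore
$\tilde\Phi$ is smooth and
$$\alpha+dd^c\tilde\Phi\geq
\sum_{j\in I}\partial_jG\cdot(\alpha+dd^c\tilde f_j)>0 .$$
Thus $\alpha+dd^c\tilde\Phi$ is a K\"ahler form in the class of $R$.
\end{proof}

\subsection{Non-emptiness of the two cones}

\begin{proof}[Proof of Theorem \ref{main}]
Compatible forms are tamed, so $\mathcal K_J^c\subset\mathcal K_J^t$.
Conversely, a tamed form gives a K\"ahler current by Proposition
\ref{current}. Proposition \ref{polar} replaces it by one with no mass on
its polar set, and Proposition \ref{glue} then gives a K\"ahler form.
\end{proof}

\section{The cone formula}

This section concerns \eqref{cone} and is independent of the proof above.

\subsection{Almost K\"ahler structures}

Two compatible classes on a $4$-manifold have positive product, since the
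wedge product of two positive definite $(1,1)$-forms is positive. Two
tamed classes need not, and this is the source of the example.

\begin{proof}[Proof of Proposition \ref{false}]
Give $T^4=(\mathbb R/2\pi\mathbb Z)^4$ its flat metric, coordinates
$(t,x_1,x_2,x_3)$ and volume form
$\mathrm{vol}=dt\wedge dx_1\wedge dx_2\wedge dx_3$. For
$a,b\in\mathbb R^3$ let
$$\sigma(a,b)=\sum_ja_j\,dt\wedge dx_j+b_1\,dx_2\wedge dx_3
+b_2\,dx_3\wedge dx_1+b_3\,dx_1\wedge dx_2 .$$
Then $\sigma(a,a)$ is self-dual, $\sigma(a,-a)$ is anti-self-dual, and
$$\sigma(a,b)\wedge\sigma(a',b')=(a\cdot b'+a'\cdot b)\,\mathrm{vol}.$$
Let $J$ be the orthogonal almost complex structure with fundamental form
$\sigma(n,n)$, where
$$n(t)=\tfrac1{\sqrt{10}}\,(3,\cos t,\sin t).$$
The $J$-invariant forms are spanned pointwise by $\sigma(n,n)$ and the
anti-self-dual forms. So $\sigma(a,b)$ is invariant exactly when $a+b$ is
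a multiple of $n$. It is positive on all $J$-lines exactly when
$(a+b)\cdot n>|a-b|$.

For constant $b$ and any smooth periodic $\lambda(t)$, the form
$\sigma(\lambda n-b,b)$ is closed and invariant. For $\lambda=2$ and
$b=(1,0,0)$ it is compatible, because $|n-b|<1$. Hence
$\mathcal K_J^c\neq\emptyset$.

The class of $\sigma(\lambda n-b,b)$ is obtained by averaging its
coefficients over $t$. The averages of $\lambda n$ for
$\lambda=1,\cos t,\sin t$ span $\mathbb R^3$. Hence
$H_J^{1,1}(T^4)_{\mathbb R}=H^2(T^4;\mathbb R)$, and $J$ is $C^\infty$
full. Anti-invariant forms have zero wedge product with invariant ones, so
$H_J^{(2,0),(0,2)}(T^4)_{\mathbb R}=0$ by Poincar\'e duality. Formula
\eqref{cone} would therefore say that $\mathcal K_J^t=\mathcal K_J^c$.

Now let $b_\pm=(1,\pm2,0)$ and $\omega_\pm=\sigma(b_\pm,b_\pm)$. Both
forms are $J$-tamed, since $b_\pm\cdot n>0$. But
$\omega_+\wedge\omega_-=-6\,\mathrm{vol}$, so their classes cannot both
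lie in $\mathcal K_J^c$.

In higher dimensions take $T^4\times\mathbb{CP}^q$ with the product
structure, which is again almost K\"ahler and $C^\infty$ full. Add the
Fubini--Study form to $\omega_\pm$ to obtain two tamed forms. If
\eqref{cone} held for their classes, restriction to
$T^4\times\{\mathrm{pt}\}$ would make both $[\omega_\pm]$ compatible
classes, a contradiction.
\end{proof}

\begin{remark}
The gap is in the description of $\mathcal K_J^c$ as a dual cone in
\cite[Section 3.2]{LZ}. A class is assumed there to be positive on
non-zero closed positive currents. The separation argument needs it to be
positive also on non-zero positive currents that are only
$(1,1)$-components of closed currents, and these need not be closed.
\end{remark}

\subsection{K\"ahler structures}

For a compact K\"ahler manifold, \cite{LZ} has a second derivation of
\eqref{cone}, from the following theorem of Demailly and P\u aun
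\cite{DP}. The K\"ahler cone is a connected component of the set
$\mathcal P$ of real $(1,1)$-classes $a$ such that $\int_Ya^{\dim Y}>0$
for all irreducible analytic subsets $Y$. We recall the deduction, which
we do not claim to simplify.

Anti-invariant forms vanish on complex lines, which gives the inclusion
$\supset$ in \eqref{cone}. Conversely, let $\omega$ be tamed. By the Hodge
decomposition, we may subtract the real part of a holomorphic $2$-form and
assume that $[\omega]$ has type $(1,1)$. The segment from $\omega$ to a
K\"ahler form consists of tamed forms, and the $p$-th power of a tamed
form is positive on every complex $p$-plane. So the classes along the
segment lie in $\mathcal P$, and $[\omega]$ is a K\"ahler class.

\end{document}
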